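\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,cite}
\usepackage[colorlinks]{hyperref}

\title[Null polynomials over arbitrary rings]{Null polynomials over any ring form a two-sided ideal up to a factor of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Int}{Int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{abstract}
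We prove that over an arbitrary ring, twice any right multiple of a null polynomial is null, and twice the product of two integer-valued polynomials is integer-valued. The factor two can be omitted unless the ring maps onto $\Ftwo\times\Ftwo$. We then determine the hereditary orders and the quaternion orders whose integer-valued polynomials form a ring, and show that deciding whether the null polynomials of a finite ring form a two-sided ideal is $\Theta_2^p$-complete.
\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a ring, always assumed unital, let $M$ be a right $R$-module, and let $x$ be a central indeterminate. The value of $f=\sum_i m_ix^i\in M[x]$ at $r\in R$ is $f(r)=\sum_i m_ir^i$. We write $\N(M)$ for the set of null polynomials, that is, of those $f\in M[x]$ which vanish on all of $R$. For a ring extension $A\subseteq B$, the set of integer-valued polynomials is $\Int_B(A)=\{f\in B[x]\mid f(A)\subseteq A\}$. We abbreviate it to $\Int(A)$ when $A$ is a torsion-free algebra over a domain $D$ with quotient field $K$, and $B=K\otimes_DA$.

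Since substitution is not multiplicative, it is a basic problem to decide when $\N(R)$ is a two-sided ideal of $R[x]$ and when $\Int_B(A)$ is a ring. The two questions have a common form. Call $M$ \emph{stable} if $fs\in\N(M)$ for all $f\in\N(M)$ and $s\in R$. The identity
\begin{equation}\label{eq:product}
(fg)(r)=\bigl(f\cdot g(r)\bigr)(r)
\end{equation}
shows that $\N(R)$ is a left ideal, that it is two-sided if and only if $R$ is a stable module over itself, and that $\Int_B(A)$ is a ring if and only if $B/A$ is a stable $A$-module.

Werner observed that right multiplication by a unit preserves integer-valued polynomials and null polynomials \cite{Werner2012,Werner2014}. This settles the case of rings which are additively generated by their units, among them the finite rings without a quotient $\Ftwo\times\Ftwo$. He conjectured that $\N(R)$ is two-sided for every finite ring \cite[Conjecture 3.3]{Werner2014}; the question for integer-valued polynomials is \cite[Problem 27]{CFFG}. Frisch obtained positive answers for upper triangular matrix rings \cite{Frisch}, and Havlovec for structural matrix rings \cite{HavlovecStructural}.

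Havlovec then found a counterexample with $128$ elements \cite{Havlovec}. Werner showed that the radical $J$ of a finite counterexample satisfies $J^3\neq0$ and constructed an infinite family of examples \cite{Werner2026}, and Wu proved that $128$ is the least possible order \cite{Wu}. These results leave open whether $\Ftwo\times\Ftwo$ is the only source of failure for infinite rings, which need not have any noncentral units, and whether the rings for which failure occurs can be characterized.

We answer the first question in full. For every ring $R$, every module $M$, and all $f\in\N(M)$ and $s\in R$, the polynomial $2fs$ is null. If $R$ does not map onto $\Ftwo\times\Ftwo$, then every $R$-module is stable (Theorem~\ref{thm:main}). In particular, over a domain $D$ which is not a field, $\Int(A)$ is a ring for all torsion-free algebras $A$ exactly when $\Ftwo$ is not a residue field of $D$.

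Concerning the second question, we give a complete characterization for hereditary orders in central simple algebras and for arbitrary quaternion orders over global fields (Theorem~\ref{thm:orders}). For finite rings we determine the exact computational complexity of the problem (Theorem~\ref{thm:complexity}). It is both NP-hard and coNP-hard, so finite rings admit no efficiently checkable criterion unless $\mathrm{P}=\mathrm{NP}$.

\section{The general theorem}
Throughout, $\bb(R)$ denotes the two-sided ideal of $R$ generated by the elements $r^2-r$ with $r\in R$. Thus $R/\bb(R)$ is the largest Boolean quotient of $R$, and $2=2^2-2\in\bb(R)$.

\begin{thm}\label{thm:main}
Let $R$ be any ring, and let $M$ be a right $R$-module.
\begin{enumerate}
\item If $R$ is finitely generated as a ring, then the coefficients of any $f\in\N(M)$ generate a finite submodule of $M$.
\item If $f\in\N(M)$ and $b\in\bb(R)$, then $fb\in\N(M)$.
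\item If no two distinct homomorphisms $R\to\Ftwo$ agree on the center of $R$, then $M$ is stable. This applies in particular if $R$ does not map onto $\Ftwo\times\Ftwo$.
\end{enumerate}
\end{thm}

For finite rings, (2) and (3) follow from Werner's argument with units, see \cite[Section 2]{Werner2026}. Part (1) will supply the units that an infinite ring lacks. It rests on a one-sided version of the local finiteness of algebraic algebras of bounded degree. The hypothesis concerns only a single element $m$, and not the submodule it generates. The permutation argument in the proof is Shirshov's \cite{Shirshov}; see \cite{JustinPirillo} for its formulation with infinite words.

\begin{lem}\label{lem:finite}
Let $R$ be a finitely generated ring, let $m$ be an element of a right $R$-module, and let $g\in\ZZ[x]$ be monic of degree $d\geq1$. If $mg(r)=0$ for all $r\in R$, then $mR$ is finite.
\end{lem}

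\begin{proof}
We may assume that $R$ is the free ring on a finite ordered alphabet. Put
\[
p(r_1,\dots,r_d)=\sum_{\sigma\in S_d}r_{\sigma(1)}\cdots r_{\sigma(d)}
=\sum_{I\subseteq\{1,\dots,d\}}(-1)^{d-|I|}\,g\Bigl(\sum_{i\in I}r_i\Bigr).
\]
The second expression shows that all values of $p$ annihilate $m$. Since $p$ is multilinear, we have
\[
s\,p(r_1,\dots,r_d)=p(r_1,\dots,r_d)\,s+\sum_{i=1}^dp(r_1,\dots,sr_i-r_is,\dots,r_d),
\]
and therefore
\begin{equation}\label{eq:symmetric}
ms\,p(r_1,\dots,r_d)=0\qquad\text{for all }s,r_1,\dots,r_d\in R.
\end{equation}

Order words first by length and then lexicographically. Call a word $w$ \emph{reducible} if $mw$ is a $\ZZ$-linear combination of elements $mw'$ with $w'<w$. The elements $mw$ with $w$ irreducible span $mR$, and every prefix of an irreducible word is irreducible. We claim that there are only finitely many irreducible words. Otherwise, K\"onig's lemma gives an infinite word $\mathbf w$ all of whose finite prefixes are irreducible.

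Assume first that there are $d$ words $u_1>\dots>u_d$ of length $d$, each occurring infinitely often in $\mathbf w$. Then $\mathbf w$ has a prefix $w_0w_1\cdots w_d$ in which $w_i$ begins with $u_i$ for $1\leq i\leq d$. Every nontrivial permutation of $w_1,\dots,w_d$ produces a smaller word. By \eqref{eq:symmetric} with $s=w_0$ and $r_i=w_i$, this prefix is reducible, a contradiction.

Hence some tail of $\mathbf w$ has fewer than $d$ distinct factors of length $d$. By the theorem of Morse and Hedlund \cite{MorseHedlund}, such a word is eventually periodic. Thus $\mathbf w=uvvv\cdots$ with nonempty words $u$ and $v$. Let $k$ be the length of $u$, and put $y=g(v)v^k$. Then $my=0$, and $y$ is the sum of the word $v^{d+k}$, which is longer than $u$, and a linear combination of shorter words. Expand
\[
mg(u+y)=0
\]
into products of factors $u$ and $y$. The products beginning with $y$ annihilate $m$. Among the others, $uy^{d-1}$ has coefficient $1$ and strictly larger degree than all the rest. Consequently the prefix $uv^{(d+k)(d-1)}$ of $\mathbf w$ is reducible. This contradiction proves the claim.

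So $mR$ is a finitely generated abelian group. It is annihilated by $g(a)$ for every $a\in\ZZ$, and is therefore finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f=\sum_{i=0}^nm_ix^i\in\N(M)$, where $n\geq1$.

(1) For $r\in R$, the equations $f(r^j)=0$ with $0\leq j\leq n$ say that the row $(m_0,\dots,m_n)$ is annihilated by the Vandermonde matrix $(r^{ij})_{0\leq i,j\leq n}$. The entries of this matrix commute, so we may multiply by its adjugate. We obtain $m_ig(r)=0$ for all $i$, where
\[
g=\prod_{0\leq j<k\leq n}(x^k-x^j).
\]
As $g$ is monic and independent of $r$, each $m_iR$ is finite by Lemma~\ref{lem:finite}.

(2) Fix $r\in R$. We must show that $(fb)(r)=0$. There is a finitely generated subring $R_0$ with $r\in R_0$ and $b\in\bb(R_0)$. By (1), the module $M_0=\sum_im_iR_0$ is finite. Replacing $M$ by $M_0$ and $R$ by $R_0/\operatorname{ann}(M_0)$, we may assume that $R$ is finite.

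From here we follow Werner. For a unit $u$, we have $(fu)(r)=f(uru^{-1})u=0$. It thus suffices to show that $\bb(R)$ is contained in the subring $U$ consisting of all sums of units. This subring contains the Jacobson radical $J$, and units lift modulo $J$, so for this purpose we may take $R$ to be semisimple. A factor of $R$ which is a field other than $\Ftwo$ lies in $U$, since each of its elements is a difference of two nonzero elements. A factor $\M_k(\mathbb F_q)$ with $k\geq2$ lies in $U$ as well, since its elements are sums of products of the matrices $cE_{ij}=(1+cE_{ij})-1$ with $i\neq j$. Finally, $\bb(R)$ has zero component in every factor $\Ftwo$. Hence $\bb(R)\subseteq U$.

(3) Let $Z$ be the image of the center of $R$ in the Boolean ring $R/\bb(R)$. By hypothesis, the inclusion $Z\subseteq R/\bb(R)$ induces an injective map of Stone spaces. By Stone duality, $Z=R/\bb(R)$. Hence every $s\in R$ has the form $c+b$ with $c$ central and $b\in\bb(R)$, and $(fs)(r)=f(r)c+(fb)(r)=0$ for all $r\in R$. The last assertion holds because two distinct homomorphisms to $\Ftwo$ combine to a surjection onto $\Ftwo\times\Ftwo$.
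\end{proof}

\begin{cor}\label{cor:two}
Let $A\subseteq B$ be any ring extension.
\begin{enumerate}
\item If $f\in\N(A)$ and $g\in A[x]$, then $2fg\in\N(A)$.
\item If $f,g\in\Int_B(A)$, then $2fg\in\Int_B(A)$.
\item If $A$ does not map onto $\Ftwo\times\Ftwo$, then $\N(A)$ is a two-sided ideal of $A[x]$ and $\Int_B(A)$ is a ring.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the $A$-modules $A$ and $B/A$, and use \eqref{eq:product} together with $2A\subseteq\bb(A)$.
\end{proof}

\begin{cor}\label{cor:domains}
Let $D$ be a domain which is not a field. Then $\Int(A)$ is a ring for every torsion-free $D$-algebra $A$ if and only if $D$ has no ideal of index $2$.
\end{cor}

\begin{proof}
If $D$ has no such ideal, then no $D$-algebra maps onto $\Ftwo$, and Corollary~\ref{cor:two} applies. Conversely, let $\mm$ be an ideal of index $2$. Let $S$ be the $D$-algebra of block matrices $\begin{psmallmatrix}X&Y\\0&X\end{psmallmatrix}$ with $X,Y\in\M_2(D)$ and $X$ upper triangular. By \cite[Theorem 2.1]{Havlovec}, the ring $S/\mm S$ is not a stable module over itself. Adjoin a central element $\varepsilon$ with $\varepsilon^2=0$, and put $A=S\oplus\mm S\varepsilon$. Since $\mm\neq0$, the algebra $B=K\otimes_DA$ contains $S\oplus S\varepsilon$. Thus $B/A$ has a submodule isomorphic to $S/\mm S$, on which $A$ acts through the surjection $A\to S\to S/\mm S$. Submodules of stable modules are stable, so $B/A$ is not stable.
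\end{proof}

\begin{rem}
The algebra just constructed satisfies $A\cap K=D$, and it is module-finite if $\mm$ is finitely generated. For Noetherian $D$, Corollary~\ref{cor:domains} therefore remains true under these customary restrictions on $A$.
\end{rem}

\section{The classification for orders}
In this section, $K$ is a global field, $D\neq K$ is a Dedekind domain with quotient field $K$, and $B$ is a central simple $K$-algebra. We write $E_{ij}$ for the matrix units and $\ee_i$ for the unit row vectors.

\begin{thm}\label{thm:orders}
Let $A$ be a $D$-order in $B$, and assume that $A$ is hereditary or that $B$ is a quaternion algebra. Then $\Int(A)$ is a ring if and only if there is no maximal ideal $\pp$ of $D$ such that $A/\pp A$ maps onto $\Ftwo\times\Ftwo$.
\end{thm}

\begin{proof}
Two distinct homomorphisms $A\to\Ftwo$ which agree on $D$ give a surjection $A/\pp A\to\Ftwo\times\Ftwo$, where $\pp$ is their common kernel in $D$. So the condition is sufficient by Theorem~\ref{thm:main}.

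Now suppose that $A/\pp A$ maps onto $\Ftwo\times\Ftwo$. Then $D/\pp=\Ftwo$. Let $O$ be the completion of $D$ at $\pp$, with quotient field $F$ and uniformizer $\pi$, and let $\Lambda=O\otimes_DA$. The module $F\Lambda/\Lambda$ is the $\pp$-primary component of $B/A$, and $A$ maps onto $\Lambda/\pi^j\Lambda$ for every $j$. It therefore suffices to show that $F\Lambda/\Lambda$ is not a stable $\Lambda$-module. We will find a polynomial which is integer-valued on the elements with certain eigenvalues, and then multiply it by a scalar polynomial that is small on all other elements.

\emph{Step 1: the shape of $\Lambda$.}
Up to isomorphism, we are in one of the following cases.
\begin{itemize}
\item[(H)] $\Lambda$ consists of the matrices in $\M_n(O)$ that are block upper triangular modulo $\pi$, and two of the diagonal blocks have index sets $\{i\}$ and $\{n\}$, with $i<n$. Here we put $k=1$.
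\item[(Q)] $\Lambda=\begin{psmallmatrix}O&O\\ \pi^kO&O\end{psmallmatrix}$ with $k\geq1$. Here we put $n=2$ and $i=1$.
\end{itemize}
Indeed, if $A$ is hereditary, then so is $\Lambda$. By \cite[\S\S14, 39, 40]{Reiner}, $\Lambda$ is then isomorphic to the ring of matrices over the maximal order of a central division $F$-algebra which are block upper triangular modulo its radical. The blocks may be permuted cyclically, and the residue field of the division algebra has degree over $\Ftwo$ equal to its index. A quotient $\Ftwo\times\Ftwo$ forces this index to be $1$ and two blocks to have size $1$, which gives (H). If $B$ is a quaternion algebra, then lifting idempotents shows that $\Lambda$ contains a nontrivial one. So we may assume $F\Lambda=\M_2(F)$ and $E_{11}\in\Lambda$. Conjugation by a diagonal matrix gives (Q), where $k\neq0$ since $\M_2(O)$ does not map onto $\Ftwo$.

\emph{Step 2: special elements.}
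Extend the normalized valuation $v$ of $F$ to an algebraic closure, and let $\Omega$ be the set of its elements that are integral over $O$ and have degree at most $n$ over $F$. It contains the eigenvalues of all elements of $\Lambda$. Put
\[
g=\begin{cases}
x^2-\pi^{k/2}x-\pi^k&\text{in case (Q) with $k$ even},\\
x^n-\pi^k&\text{otherwise},
\end{cases}
\]
and let $\Omega_1=\{\omega\in\Omega\mid v(g(\omega))>k\}$. Every $\omega\in\Omega_1$ has valuation $k/n$ and degree exactly $n$. For even $k$, this is because the residue of $\omega/\pi^{k/2}$ is a root of $x^2+x+1$; in the remaining cases, $v(\omega^n)=k$ and $\gcd(k,n)=1$. In case (Q), the same reasons give
\begin{equation}\label{eq:distance}
v(\omega-a)\leq k/2\qquad\text{for all }\omega\in\Omega_1\text{ and }a\in F.
\end{equation}
Call $r\in\Lambda$ \emph{special} if it has an eigenvalue in $\Omega_1$. Its characteristic polynomial is then irreducible, so all its eigenvalues lie in $\Omega_1$. The companion matrix $r_0$ of $g$, with ones on the superdiagonal, belongs to $\Lambda$ and is special.

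We claim that every special $r$ satisfies
\begin{equation}\label{eq:row}
\ee_ir^{n-i}\equiv\ee_n\pmod\pi.
\end{equation}
The reduction $\bar r\in\M_n(\Ftwo)$ is nilpotent, since the eigenvalues of $r$ have positive valuation. In case (Q), write $r=\begin{psmallmatrix}a&b\\ \pi^kc&d\end{psmallmatrix}$. Then $a\equiv0\pmod\pi$. By \eqref{eq:distance}, $\det(r-a)=-\pi^kbc$ has valuation at most $k$, so $b\equiv1\pmod\pi$, as required. In case (H), we have $v(\det r)=1$, so $\bar r$ has rank $n-1$ and a single Jordan block. Its only invariant subspaces are thus the images of its powers. The span $U_j$ of $\ee_j,\dots,\ee_n$ in $\Ftwo^n$ is invariant for $j\in\{i,i+1,n\}$, and hence equals $\Ftwo^n\bar r^{\,j-1}$ for these $j$. So $\bar r^{\,n-i}$ maps $U_i$ onto $U_n=\{0,\ee_n\}$ with kernel $U_{i+1}$, which proves \eqref{eq:row}.

\emph{Step 3: a scalar polynomial detecting special elements.}
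We construct $H\in F[x]$ such that, for $r\in\Lambda$,
\begin{equation}\label{eq:cutoff}
H(r)\in\begin{cases}1+\pi\Lambda&\text{if $r$ is special},\\ \pi\Lambda&\text{otherwise}.\end{cases}
\end{equation}
Let $G=g^{n!}$ and $q=2^{n!}$. For $\omega\in\Omega$, the value group of $F(\omega)$ lies in $\frac1{n!}\ZZ$ and its residue field embeds in $\mathbb F_q$. In particular, $v(G(\omega))$ is a nonnegative integer or $\infty$. We first define $h_c\in F[x]$, for integers $c\geq0$, such that for all $\omega\in\Omega$ the value $h_c(\omega)$ is integral, with residue $1$ if $v(G(\omega))\geq c$ and residue $0$ otherwise. Take $h_0=1$. Given $h_c$, the polynomial
\[
\phi=\pi^{-c}\,h_c^{(c+1)n!}\,G
\]
has integral values on $\Omega$, and $\phi(\omega)$ is a unit exactly when $v(G(\omega))=c$. We can thus take $h_{c+1}=h_c-\phi^{q-1}$. Let $h=h_c$ for $c=k\cdot n!+1$. It has residue $1$ on $\Omega_1$ and residue $0$ on $\Omega\setminus\Omega_1$.

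For $r\in\Lambda$, put $y=h(r)-1$ if $r$ is special, and $y=h(r)$ otherwise. All eigenvalues of $y$ have positive valuation. By the Cayley--Hamilton theorem, $O[y]$ is spanned by $1,y,\dots,y^{n-1}$, and the ideal $I=(\pi,y)$ of $O[y]$ satisfies $I^n\subseteq\pi O[y]$. The matrices $y$ form a bounded set, so there is an integer $\mu\geq0$, independent of $r$, with $O[y]\subseteq\pi^{-\mu}\Lambda$. Since $2\in I$, induction on $j$ shows that $y^{2^j}$ and $(1+y)^{2^j}-1$ lie in $I^{j+1}$. For $j=n(\mu+1)$, they therefore lie in $\pi\Lambda$, and $H=h^{2^j}$ satisfies \eqref{eq:cutoff}.

\emph{Step 4: conclusion.}
Every matrix over $O$ that is supported on the first row belongs to $\Lambda$. Let
\[
f_0=\pi^{-1}\bigl(E_{1i}x^{n-i}-E_{1n}\bigr),\qquad f=f_0H.
\]
As $H$ has central coefficients, $f(r)=f_0(r)H(r)$. We have $f_0(r)\in\pi^{-1}\Lambda$ for all $r\in\Lambda$, and $f_0(r)\in\Lambda$ for special $r$ by \eqref{eq:row}. Together with \eqref{eq:cutoff}, this gives $f(\Lambda)\subseteq\Lambda$. However, $E_{nn}\in\Lambda$ and
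\[
(fE_{nn})(r_0)=-\pi^{-1}E_{1n}H(r_0)\in-\pi^{-1}E_{1n}+\Lambda,
\]
so this value is not in $\Lambda$. Hence $F\Lambda/\Lambda$ is not stable.
\end{proof}

\begin{rem}
For an order $A$ in a rational quaternion algebra, the theorem says that $\Int(A)$ fails to be a ring exactly when the completion of $A$ at $2$ is a nonmaximal Eichler order in $\M_2(\QQ_2)$. For instance, if $m\geq1$, the integer-valued polynomials over $\begin{psmallmatrix}\ZZ&\ZZ\\ m\ZZ&\ZZ\end{psmallmatrix}$ form a ring if and only if $m$ is odd. Wu's counterexample of characteristic $4$ \cite{Wu} is a quotient of the order with $m=2$.
\end{rem}

\section{The complexity of the remaining case}
A quotient $\Ftwo\times\Ftwo$ does not force failure in general, as triangular matrix rings show. We now determine how hard it is to tell the two behaviors apart.

In this section, a ring with finitely generated additive group is specified by a decomposition of that group into cyclic groups and by the structure constants, written in binary. The class $\Theta_2^p$ consists of the problems decidable in polynomial time with logarithmically many queries to an NP oracle. It is closed under complements and contains NP and coNP. Hardness refers to polynomial-time many-one reductions.

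\begin{thm}\label{thm:complexity}
\leavevmode
\begin{enumerate}
\item Deciding whether $\N(R)$ is two-sided for a finite ring $R$ is $\Theta_2^p$-complete. It remains so for $\Ftwo$-algebras.
\item Deciding whether $\Int(A)$ is a ring for a module-finite, free $\ZZ$-algebra $A$ is $\Theta_2^p$-hard.
\end{enumerate}
\end{thm}

We first show that only nilpotent arguments matter. Let $\N_0(M)$ be the set of polynomials in $M[x]$ that vanish at all nilpotent elements of $R$.

\begin{lem}\label{lem:nilpotent}
A right module $M$ over a finite ring $R$ is stable if and only if $\N_0(M)R\subseteq\N_0(M)$.
\end{lem}

\begin{proof}
Choose $q\geq1$ such that $r^q$ is idempotent for all $r\in R$, and put $\eta=1-x^q$. Then $\eta(r)$ is an idempotent commuting with $r$, the element $r\eta(r)$ is nilpotent, and $\eta(r)=1$ if $r$ is nilpotent. For $g\in M[x]$, we have $g(r)\eta(r)=g(r\eta(r))\eta(r)$. Thus
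\begin{equation}\label{eq:eta}
g\in\N_0(M)\quad\Longleftrightarrow\quad g\eta\in\N(M).
\end{equation}
Since $\eta$ is central in $R[x]$, stability implies $\N_0(M)R\subseteq\N_0(M)$.

Conversely, assume this inclusion, and let $f\in\N(M)$ and $r,s\in R$. Both $f(x)s$ and $f(x+1)s$ belong to $\N_0(M)$. By \eqref{eq:eta}, $(fs)(r)$ is annihilated by $\eta(r)$ and by $\eta(r-1)$. The element
\[
b=1-\eta(r)-\eta(r-1)=r^q+(r-1)^q-1
\]
lies in $\bb(R)$ and commutes with $r$. Hence $(fs)(r)=(fs)(r)\,b=(fsb)(r)=0$ by Theorem~\ref{thm:main}.
\end{proof}

Hardness comes from the next construction. Its unstable case uses the identity $b^2=b$ in $\Ftwo$ in the same way as Havlovec's example, as analyzed in \cite[Section 5]{Werner2026}. We add a second chain of matrix blocks which can cancel the resulting obstruction.

\begin{prop}\label{prop:graphs}
Given graphs $\Gamma$ and $\Gamma'$, one can construct in polynomial time a module-finite, free $\ZZ$-algebra $A$ with the following properties. If $\Gamma$ is $4$-colorable and $\Gamma'$ is not, then the module $A/2A$ is not stable. In all other cases, every right $A$-module is stable.
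\end{prop}

\begin{proof}
For a square matrix $r$, let $\rho(r)=(1-tr)^{-1}=\sum_{j\geq0}r^jt^j$, a formal power series in a central variable $t$.

\emph{Step 1: a ring attached to a graph.}
After adding a disjoint edge to each graph and repeating edges, we may assume that both graphs have $m\geq1$ edges. Put $l=2m$. If $\Gamma$ has $p$ vertices, regard a row vector $v\in\ZZ^{2p}$ as an assignment of an element of $\ZZ^2$ to each vertex. Let $(\alpha,\beta)$ be the difference of the elements assigned to the ends of the $j$-th edge, and choose an integer matrix $Q_j$ such that $vQ_jv^{\mathsf T}=\alpha^2+\alpha\beta+\beta^2$ for all $v$. This number is odd exactly when the two elements differ modulo $2$. So $\Gamma$ is $4$-colorable if and only if $\prod_jvQ_jv^{\mathsf T}$ is odd for some $v$.

Consider strictly block upper triangular integer matrices with $l+1$ diagonal blocks, of sizes $1,2p,1,\dots,2p,1$. Let $\nn_1$ be the set of those whose first block superdiagonal is
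\[
v,\ Q_1v^{\mathsf T},\ v,\ Q_2v^{\mathsf T},\ \dots,\ v,\ Q_mv^{\mathsf T}
\]
for some $v\in\ZZ^{2p}$. Let $\nn_2$ be the set of strictly upper triangular matrices in $\M_{l+1}(\ZZ)$ with even $(1,2)$-entry. Both are additive groups closed under multiplication. Let $\nn=\operatorname{diag}(\nn_1,\nn_2)$ and $C=\ZZ\cdot1+\nn$. Every $z\in\nn$ satisfies $z^{l+1}=0$. The only possibly nonzero entries of $z^l$ are $\prod_jvQ_jv^{\mathsf T}$ and an even number. Hence
\begin{equation}\label{eq:color}
z^l\not\equiv0\pmod2\text{ for some }z\in\nn
\quad\Longleftrightarrow\quad\Gamma\text{ is $4$-colorable}.
\end{equation}

Let $\cS(C)\subseteq\ZZ[[t]]$ be the additive group generated by the entries of all $\rho(c)$ with $c\in C$. Put $\delta=1$ if $\Gamma$ is $4$-colorable, and $\delta=2$ otherwise. We claim that $\cS(C)$ is generated by the series
\[
t^j\rho(a)^{j+1}\quad(0\leq j<l)\qquad\text{and}\qquad\delta t^l\rho(a)^{l+1},
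\]
where $a\in\ZZ$. One inclusion follows from \eqref{eq:color} and the formula $\rho(a+z)=\sum_{j=0}^lt^j\rho(a)^{j+1}z^j$. For the other, the matrix in $\nn_2$ with superdiagonal $2,1,\dots,1$ and zeros elsewhere yields all the listed series with $\delta=2$. If some $z^l$ has an odd entry, we also obtain an odd multiple of $t^l\rho(a)^{l+1}$, which proves the claim.

Let $C'$ be the ring attached in the same way to $\Gamma'$. Then $\cS(C)\subseteq\cS(C')$, unless $\Gamma$ is $4$-colorable and $\Gamma'$ is not.

\emph{Step 2: the algebra $A$.}
Consider the partial order on eight indices generated by
\[
1\prec2\prec3\prec4\prec5,\qquad 1\prec2'\prec3'\prec4'\prec5.
\]
We use block matrices $r=(r_{ij})$ indexed by this set. The diagonal blocks $3$ and $3'$ have the sizes of the matrices in $C$ and $C'$, and the other six have size $1$. Let $A$ consist of the integer matrices such that $r_{ij}=0$ unless $i\preceq j$, and
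\[
r_{33}\in C,\qquad r_{3'3'}\in C',\qquad
\begin{pmatrix}r_{11}&r_{12}\\0&r_{22}\end{pmatrix}
=\begin{pmatrix}r_{44}&r_{45}\\0&r_{55}\end{pmatrix}.
\]
This is a subring of some $\M_n(\ZZ)$, upper triangular for a suitable ordering of the indices. A basis and its structure constants can be computed in polynomial time.

For a chain $\gamma=(i_0\prec\dots\prec i_k)$ with $k\geq0$, let $w_\gamma(r)$ be the matrix having
\[
t^k\rho(r_{i_0i_0})\,r_{i_0i_1}\,\rho(r_{i_1i_1})\cdots r_{i_{k-1}i_k}\,\rho(r_{i_ki_k})
\]
in block $(i_0,i_k)$ and zeros elsewhere. Expanding the powers of $r$ gives
\begin{equation}\label{eq:chains}
\rho(r)=\sum_\gamma w_\gamma(r).
\end{equation}
We write chains as strings of indices, and call the pairs $(i_{j-1},i_j)$ their steps.

\emph{Step 3: the stable case.}
Assume $\cS(C)\subseteq\cS(C')$, and let $W\subseteq A[[t]]$ be the additive group generated by all $\rho(r)$ with $r\in A$. We show that
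\begin{equation}\label{eq:commutator}
\Delta w-w\Delta\in W
\end{equation}
for all $w\in W$ and all diagonal matrices $\Delta\in A$. Note that the diagonal blocks of such a $\Delta$ are scalar, with $\Delta_{11}=\Delta_{44}$ and $\Delta_{22}=\Delta_{55}$.

Call two chains equivalent if they have the same set of steps once $(1,2)$ is identified with $(4,5)$. Replacing any off-diagonal blocks of $r\in A$ by zero gives another element of $A$, provided that $r_{12}$ and $r_{45}$ are treated alike. By \eqref{eq:chains} and inclusion--exclusion, the sum of $w_\gamma(r)$ over each equivalence class lies in $W$. These sums generate $W$.

The step $(1,2)$ can occur only at the beginning of a chain, and $(4,5)$ only at its end. Hence the classes with more than one member are the class of chains without steps and
\[
\{12,\,45\},\qquad\{124,\,245,\,1245\},\qquad\{1234,\,2345,\,12345\}.
\]
If $w$ is the sum over any class except the last two, then $\Delta w-w\Delta\in\ZZ w$. For the last two, the terms in blocks $(1,4)$ and $(2,5)$ commute with $\Delta$. So it is enough to prove that $w_{1245}(r)$ and $w_{12345}(r)$ belong to $W$.

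Put $\sigma=\rho(r_{11})\rho(r_{22})\rho(r_{44})\rho(r_{55})$. The two matrices are supported in position $(1,5)$, with entries in $t^3\sigma\ZZ$ and $t^4\sigma\cS(C)$, respectively. Now let $s\in A$ vary subject to
\[
s_{11}=r_{11},\qquad s_{2'2'}=r_{22},\qquad s_{4'4'}=r_{44},\qquad s_{55}=r_{55}.
\]
The matrices $w_{12'4'5}(s)$ and $w_{12'3'4'5}(s)$ lie in $W$, as their chains are alone in their classes. They are also supported in position $(1,5)$, and their entries generate $t^3\sigma\ZZ$ and $t^4\sigma\cS(C')$. Since $\cS(C)\subseteq\cS(C')$, this proves \eqref{eq:commutator}.

Let $M$ be an $A$-module and $f=\sum_jm_jx^j\in\N(M)$. The additive map $A[[t]]\to M$ given by $\sum_ja_jt^j\mapsto\sum_jm_ja_j$ vanishes on $W$. Applying it to $\Delta\rho(r)-\rho(r)\Delta$ gives $(f\Delta)(r)=f(r)\Delta=0$. Every element of $A$ is the sum of a diagonal matrix in $A$ and a nilpotent one, and nilpotent elements lie in $\bb(A)$. By Theorem~\ref{thm:main}, $M$ is stable.

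\emph{Step 4: the unstable case.}
Assume that $\Gamma$ is $4$-colorable and $\Gamma'$ is not. Let $P\in A$ be the idempotent whose nonzero entries are $P_{11}=P_{44}=1$. The row with index $1$ of an element of $A$ is arbitrary and determines the row with index $4$, so $PA$ is isomorphic to the module $\ZZ^n$ of row vectors. Hence $M=\Ftwo^n$ is a direct summand of $A/2A$. It suffices to show that $M$ is not stable over the image $\bar A$ of $A$ in $\M_n(\Ftwo)$.

Let $r\in\bar A$ be nilpotent, that is, strictly upper triangular. Then $r_{33}^{l+1}=0$, while $r_{3'3'}^l=0$ by \eqref{eq:color}, and the other diagonal blocks are zero. Among the chains starting at $1$, only $12345$ can therefore contribute to the coefficient of $t^{l+4}$ in \eqref{eq:chains}. Among those starting at $2$, only $2345$ can contribute to the coefficient of $t^{l+3}$. Let $\ee_1,\ee_2,\ee_5$ be the unit vectors belonging to the indices $1,2,5$. With $b=r_{12}=r_{45}$ and $\theta=r_{23}r_{33}^lr_{34}$, we get
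\[
\ee_1r^{l+4}=b^2\theta\,\ee_5,\qquad \ee_2r^{l+3}=b\theta\,\ee_5.
\]
Since $b^2=b$, the polynomial $f=\ee_1x^{l+4}+\ee_2x^{l+3}$ lies in $\N_0(M)$. By \eqref{eq:color}, there is a nilpotent $r$ with $b=\theta=1$, so $fP=\ee_1x^{l+4}$ does not lie in $\N_0(M)$. By Lemma~\ref{lem:nilpotent}, $M$ is not stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
We use Wagner's criterion \cite[Theorem 5.2]{Wagner1987}; see \cite{Wagner1990,BussHay} for the identification of the class considered there with $\Theta_2^p$. Let $L$ be NP-complete, and consider sequences $y_1,\dots,y_{2k}$ of any even length such that $y_{j+1}\in L$ implies $y_j\in L$. The criterion states that a problem is $\Theta_2^p$-hard if each such sequence can be transformed in polynomial time into an instance which is positive exactly when the number of indices $j$ with $y_j\in L$ is odd.

Take for $L$ the NP-complete set of $4$-colorable graphs \cite{GareyJohnson}. In a sequence $\Gamma_1,\dots,\Gamma_{2k}$ as above, the number of $4$-colorable graphs is odd if and only if, for some $j$, the graph $\Gamma_{2j-1}$ is $4$-colorable and $\Gamma_{2j}$ is not. Let $A$ be the direct product of the $k$ algebras that Proposition~\ref{prop:graphs} attaches to the pairs $(\Gamma_{2j-1},\Gamma_{2j})$. A module over a finite product is stable if and only if its components are. If the number is even, all $A$-modules are thus stable, so $\N(A/2A)$ is two-sided and $\Int(A)$ is a ring. If it is odd, then $A/2A$ is not stable, so $\N(A/2A)$ is not two-sided. In this case $\Int(A)$ is not a ring either, because $A/2A\cong\frac12A/A$ embeds in $(\QQ\otimes A)/A$. As $\Theta_2^p$ is closed under complements, both hardness statements follow.

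It remains to place the problem in (1) in $\Theta_2^p$. Let $R$ be a nonzero finite ring and $\ell=\lceil\log_2|R|\rceil$. Every nilpotent $z\in R$ satisfies $z^\ell=0$, since the groups $z^jR$ decrease strictly until they vanish. Let $V\subseteq R^\ell$ be the additive group generated by the vectors $(1,z,\dots,z^{\ell-1})$ with $z$ nilpotent. At most $\ell^2$ of them are needed to generate it. A polynomial lies in $\N_0(R)$ exactly when the vector of its first $\ell$ coefficients lies in
\[
V^\perp=\Bigl\{(a_j)\in R^\ell\Bigm|\sum_ja_jv_j=0\text{ for all }(v_j)\in V\Bigr\}.
\]
By Lemma~\ref{lem:nilpotent}, we have to decide whether $V^\perp R\subseteq V^\perp$.

Given a list of at most $\ell^2$ elements of $R$, one can check in polynomial time that they are nilpotent. By linear algebra over $\ZZ$ \cite{KannanBachem}, one can also compute in polynomial time the order of the subgroup $U\subseteq V$ generated by their vectors, and test whether $U^\perp R\subseteq U^\perp$. In particular, the question whether $|V|\geq2^k$ is in NP. Binary search with $O(\log\ell)$ queries finds the largest such $k$, which is at most $\ell^2$. For this $k$, the only subgroup of $V$ with at least $2^k$ elements is $V$ itself. A final NP query asks whether there is a list with $|U|\geq2^k$ and $U^\perp R\subseteq U^\perp$. The answer is positive exactly when $\N(R)$ is two-sided.
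\end{proof}

\begin{rem}
Unless $\mathrm{NP}=\mathrm{coNP}$, neither the two-sidedness of $\N(R)$ nor its failure can be characterized by the existence of a certificate verifiable in polynomial time from the structure constants. The same holds for the property that $\Int(A)$ is a ring. Thus a criterion as simple as that of Theorem~\ref{thm:orders} cannot be expected for all module-finite, free $\ZZ$-algebras.
\end{rem}

\section*{Declaration on the use of LLMs}
The results, proofs, and text of this article were produced by the large language model Claude. They have not been independently verified.

\end{document}
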